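\documentclass{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sol}{Sol}

\title{Stationary Inhomogeneous Navier--Stokes Flows with Prescribed Distribution of the Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
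The inhomogeneous incompressible Navier--Stokes equations conserve the distribution function of the density. We study whether every distribution is carried by a stationary solution. In a bounded planar domain we prove that it is, for every analytic force and every tangential velocity of the walls. For an arbitrary force in $L^p$, $p>2$, and walls at rest, we prove the same for all but countably many values of the viscosity. The data may be large, and the density may be discontinuous and may vanish. The main difficulty is that the equations allow the densities to mix wherever the fluid is at rest.
\end{abstract}

\section*{Introduction}

We look for a density $\rho\geq0$, a velocity $u$ and a pressure $\Pi$ such that
\begin{equation}\label{pde}
\begin{cases}
-\mu\Delta u+\rho\,u\cdot\nabla u+\nabla\Pi=\rho f & \text{in $\Omega$}\\
\dv u=0,\quad \dv(\rho u)=0 & \text{in $\Omega$}\\
u=b & \text{on $\partial\Omega$},
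\end{cases}
\end{equation}
together with the constraint
\begin{equation}\label{constraint}
|\rho>t|=|\rho_0>t|\qquad\text{for every $t\in\R$}.
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, possibly with holes, and $\mu>0$ is a constant. The force $f$ belongs to $L^p(\Omega;\R^2)$ with $2<p<\infty$, and $b$ is a smooth field tangent to $\partial\Omega$. The function $\rho_0\in L^\infty(\Omega)$ is given and nonnegative, and $|\rho>t|$ stands for the area of $\{x\in\Omega:\rho(x)>t\}$. By a solution of \eqref{pde} we mean a pair $(\rho,u)\in L^\infty\times W^{2,p}$ that satisfies the equations in the sense of distributions, for some $\Pi\in W^{1,p}$.
\bigskip

System \eqref{pde} describes the steady motion, in a closed container, of a stratified fluid or of immiscible fluids without surface tension. P.-L. Lions discusses it in \cite[p.~34]{lions}. He points out that it has far too many solutions and that the right formulation of the stationary problem is unclear; stationary solutions are also discussed in the lectures \cite{fc}. The evolution problem indicates what should be prescribed. The density is transported by an incompressible flow, so all the areas $|\rho>t|$ are constant in time. Condition \eqref{constraint} says that the container holds a given amount of each fluid. It cannot be expected to give uniqueness, since the same fluids can be arranged in different ways \cite{jnb}. The basic question is whether a steady arrangement exists at all. The analogous question for the vorticity of an ideal fluid is variational, and was treated by Burton \cite{burton}. No such variational principle is available for \eqref{pde}.

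The existence theory for \eqref{pde} goes back to Frolov \cite{frolov}. He writes $u=\nabla^\perp\psi$ and looks for $\rho=\eta(\psi)$, with a given H\"older function $\eta$. Santos \cite{santos} considered discontinuous densities, and He and Liao \cite{heliao} a viscosity that depends on the density. The same ansatz is used for axisymmetric flows in \cite{he}, and for odd viscosity in \cite{zimmermann}. In all these works the areas $|\rho>t|$ are an outcome of the construction and are not controlled. We know of no earlier existence theorem for \eqref{pde}--\eqref{constraint} with general data, even when $\rho_0$ takes only two values.
\bigskip

We prove that \textbf{every distribution is attained by a stationary solution, without any smallness or symmetry assumption}, when $f$ is analytic or has nonzero curl almost everywhere. This includes a fluid under gravity driven by the walls. For an arbitrary $f\in L^p$ and $b=0$, we prove the same unless the ratio between the mean density and the viscosity belongs to a countable set. We do not know whether this set can be nonempty.

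A natural attempt is to take $\rho(x)=g(|\psi\geq\psi(x)|)$, as in the Grad equations of plasma physics \cite{mossinotemam,ct}. This expression is discontinuous at every $\psi$ that is constant on a set of positive area. On such a set a fixed point argument only produces a mixture of the prescribed densities, and the term $\rho f$ prevents us from separating them afterwards. For this reason we do not fix the relation between $\rho$ and $u$. We work with a complete metric space of such relations, which we call laws, and we show that a generic law solves the problem.
\bigskip

Section 1 introduces the laws, and Section 2 contains the main theorem. Its proof has four steps:
\begin{itemize}
\item every law has a solution, by Schauder's theorem;
\item after a small change of the law, no solution is at rest on a set of positive area;
\item a moving mixture can be replaced by thin layers that follow the streamlines;
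\item Baire's theorem turns these approximate separations into an exact one.
\end{itemize}
The last step is the category method from differential inclusions \cite{cellina}, which has been used for the Euler equations in \cite{dls}. For arbitrary forces the second step is the delicate one. It is carried out in Section 3, by unique continuation and a count of dimensions in the spirit of the transversality theorems for operators of negative index \cite{henry}. In Section 4 we allow the viscosity to depend on the density, for forces that do not. The results that we quote are collected in Appendix A.

\section{Preliminary Definitions}

Replacing $\rho$ by $\rho/\mu$, we assume $\mu=1$ in the proofs of Sections 1--3. We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $v^\perp=(-v_2,v_1)$. Let $V$ be the space of divergence free fields in $H^1_0(\Omega)$. An element of $H^{-1}$ is a gradient exactly when it annihilates $V$.

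A divergence free field $u$ that is tangent to $\partial\Omega$ has a stream function $\psi$, with $u=\nabla^\perp\psi$. It is constant on each component of $\partial\Omega$, and we take it to be zero on the outer one. For $u\in C^1(\overline\Omega)$ we set
$$Z(u):=\{x\in\Omega:u(x)=0\},$$
and we denote by $P(u)$ the union of the closed streamlines, that is, of the nonconstant periodic orbits of $u$ in $\Omega$. Then
\begin{equation}\label{aeperiodic}
|\Omega\setminus(Z(u)\cup P(u))|=0.
\end{equation}
Indeed, $\psi\in C^2$, so by Sard's theorem its critical and boundary values form a null set. On the preimage of a null set $\nabla\psi=0$ a.e., and all the other level sets are compact regular curves in $\Omega$.

\begin{defn}
A \textbf{band} is an open annulus $A$, with $\overline A\subset\Omega\setminus Z(u)$, swept by a closed streamline under the flow of $\nabla\psi/|\nabla\psi|^2$. A \textbf{band function} of $A$ is a function $\one_A\,\gamma(\psi)$, where $\gamma$ is continuous and has compact support in the interval $\psi(A)$. We denote by $\cG(u)$ the closed subalgebra of $C(\overline\Omega)$ of the functions that are constant on each closed streamline and constant on $\overline\Omega\setminus P(u)$.
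\end{defn}

Each level set of $\psi$ in a band is one closed streamline, and each closed streamline lies in arbitrarily thin bands. In particular $P(u)$ is open. The product of a band function with an element of $\cG(u)$ is a band function of the same band.

\begin{rmk}\label{partition}
Let $U$ be the union of a family of bands and let $U'\subset U$ be compact. There is a finite sum $\xi$ of band functions of this family with $0\leq\xi\leq1$ and $\xi=1$ on $U'$. To see it, take nonnegative band functions with $\sum\gamma_i\geq1$ on $U'$, and divide each one by $\max\{1,\sum\gamma_i\}$. Taking $U=P(u)$, we deduce that the constants and the band functions span a dense subspace of $\cG(u)$. Therefore $\dv(\gamma u)=0$ for every $\gamma\in\cG(u)$.
\end{rmk}

Next we fix a compact set of velocities. Let $M$ be a positive integer, which will bound the densities. The datum $b$ has smooth divergence free extensions $B$ with $\|B\|_{L^4}$ as small as we wish: take a smooth $\psi_0$ with $\psi_0=0$ and $\nabla^\perp\psi_0=b$ on $\partial\Omega$, and cut it off outside a thin neighborhood of $\partial\Omega$. Given $u\in C^1(\overline\Omega)$ and $0\leq\rho\leq M$ with $\dv(\rho u)=0$, the linear problem
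\begin{equation}\label{frozen}
-\Delta v+\rho\,u\cdot\nabla v+\nabla\Pi=\rho f,\qquad v\in B+V,
\end{equation}
has a unique solution by the Lax--Milgram lemma. When we test with $v-B$, the convective term is bounded by $M\|u\|_{L^4}\|B\|_{L^4}\|\nabla(v-B)\|_{L^2}$. So for a suitable $B$ we have
$$\|v\|_{H^1}\leq C_0+\tfrac12\|u\|_{H^1},\qquad \|v\|_{W^{2,p}}\leq C\big(1+\|u\|_{L^{2p}}\|\nabla v\|_{L^{2p}}\big),$$
the second bound by Theorem \ref{stokes}. If $\|u\|_{H^1}\leq2C_0$, interpolation gives $\|v\|_{W^{2,p}}\leq C_1$. The constants depend only on $\Omega$, $p$, $f$, $b$ and $M$. We define
$$\cK:=\{u\in B+V:\ \|u\|_{H^1}\leq2C_0,\ \|u\|_{W^{2,p}}\leq C_1\},$$
which is a nonempty compact convex subset of $C^1(\overline\Omega)$.

\begin{defn}
A \textbf{law} is a continuous map $R:\cK\to H^{-1}(\Omega)$, bounded in $L^\infty(\Omega)$, such that $\dv(R(u)u)=0$ for every $u\in\cK$. We write
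$$\|R\|_*:=\sup_{u\in\cK}\|R(u)\|_{H^{-1}},\qquad \Sol(R):=\{u\in\cK:\ (R(u),u)\text{ solves \eqref{pde}}\}.$$
A law has \textbf{mean} $m$ if $\fint_\Omega R(u)=m$ for all $u$. It is \textbf{regular} if it is continuous from $\cK$ to $C(\overline\Omega)$ and $R(u)\in\cG(u)$ for all $u$. It is \textbf{nonstagnant} if $|Z(u)|=0$ for all $u\in\Sol(R)$.
\end{defn}

\begin{lemma}\label{schauder}
If $R$ is a law with $0\leq R\leq M$, then $\Sol(R)$ is nonempty and compact. If $R_n$ and $R$ are such laws, $\|R_n-R\|_*\to0$ and $u_n\in\Sol(R_n)$, then along a subsequence $u_n\to u\in\Sol(R)$ and $R_n(u_n)\rightharpoonup R(u)$ in $L^2$.
\end{lemma}

\begin{proof}
Equation \eqref{frozen} passes to the limit when $\rho$ converges weakly$^*$ and $u,v$ converge in $C^1$. This gives the compactness and the second statement. Together with uniqueness for \eqref{frozen}, it also shows that the map $u\mapsto v$ obtained with $\rho=R(u)$ is continuous from $\cK$ to $\cK$. Schauder's theorem provides a fixed point.
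\end{proof}

We will need coordinates for the regular laws. Choose a countable family in $C_c^\infty(\R)$ that contains a uniformly dense subset of $C_c(I)$ for each rational open interval $I$. Let $(O_j,\gamma_j)$ enumerate the pairs in which $\gamma_j$ is in this family and $O_j\Subset\Omega$ is a finite union of rational open discs. Set
$$h_j(u):=\one_{O_j}\gamma_j(\psi),\qquad h_j'(u):=\one_{O_j}\gamma_j'(\psi),$$
$$\cK_j:=\big\{u\in\cK:\ \overline{O_j}\cap\psi^{-1}(\supp\gamma_j)\subset O_j\setminus Z(u)\big\}.$$
The set $\cK_j$ is open in $\cK$. For $u\in\cK_j$, the compact set $\overline{O_j}\cap\psi^{-1}(\supp\gamma_j)$ is a union of closed streamlines. Hence $h_j(u)$ and $h_j'(u)$ belong to $\cG(u)$, they have compact support in $P(u)$, and $\nabla h_j(u)=h'_j(u)\nabla\psi$. Conversely, every band function of a band $A$ is a uniform limit of band functions of $A$ of the form $h_j(u)$, with $u\in\cK_j$. It is enough to take $O_j\Subset A$ containing a large closed subannulus.

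Now choose indices $j_k$ and real $C^2$ functions $\chi_k$ on $C^1(\overline\Omega;\R^2)$, bounded together with their first two derivatives, such that:
\begin{itemize}
\item $\cK\cap\supp\chi_k\subset\cK_{j_k}$ and $\|\chi_k\|_{C^2}\|\gamma_{j_k}\|_{C^2}\leq1$;
\item for each $j$, every function in $C_c(\cK_j)$ is a uniform limit on $\cK$ of linear combinations of the $\chi_k$ with $j_k=j$.
\end{itemize}
This is possible because smooth compactly supported functions of finitely many linear functionals are dense in $C(\cK)$, by the Stone--Weierstrass theorem. We get the condition on the supports by composing them with smooth approximations of the identity of $\R$ that vanish near $0$. For $m\in\R$ and $a\in\ell^1$, the formula
\begin{equation}\label{coordinates}
R_{m,a}(u):=m+\sum_k a_k\,\chi_k(u)\Big(h_{j_k}(u)-\fint_\Omega h_{j_k}(u)\Big)
\end{equation}
defines a regular law of mean $m$, which depends continuously on $a$ in the uniform norm.

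\begin{lemma}\label{density}
Every regular law $R$ of mean $m$ is a uniform limit of laws $R_{m,a}$ with $a$ finitely supported.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $u_0\in\cK$. By Remark \ref{partition}, there is a finite sum, over indices with $u_0\in\cK_j$, such that
$$\Big\|R(u)-m-\sum_j c_j\Big(h_j(u)-\fint_\Omega h_j(u)\Big)\Big\|_{L^\infty}<\varepsilon$$
for $u=u_0$. The inequality and the conditions $u\in\cK_j$ persist near $u_0$. With a partition of unity on $\cK$ we obtain the inequality for all $u$, with finitely many coefficients $c_j\in C_c(\cK_j)$. We then approximate these by combinations of the $\chi_k$.
\end{proof}

\section{Main result}

\begin{thm}\label{main}
Let $\Omega$, $\mu$, $f$, $b$ and $\rho_0$ be as in the introduction, and let $m=\fint_\Omega\rho_0$. Problem \eqref{pde}--\eqref{constraint} has a solution in each of the following cases.
\begin{itemize}
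\item[(a)] The force $f$ is real analytic in $\Omega$, or $\curl f\in L^2_{loc}(\Omega)$ and $\curl f\neq0$ a.e.
\item[(b)] The force $f\in L^p$ is arbitrary, $b=0$ and $m/\mu\notin\cE$, where $\cE$ is an at most countable set that depends only on $\Omega$ and $f$.
\end{itemize}
Suppose in addition that $\rho_0$ is not constant, and that $b\neq0$ or $f$ is not a gradient. Then there are infinitely many solutions with $u\neq0$ a.e.
\end{thm}

\begin{cor}
Let $\rho_1,\rho_2\geq0$ and $0<\lambda<|\Omega|$, with $\rho_1\neq\rho_2$. In case (a) there is a stationary density patch of area $\lambda$, that is, a solution of \eqref{pde} with $\rho=\rho_1\one_E+\rho_2\one_{\Omega\setminus E}$ for a measurable set $E$ with $|E|=\lambda$. For any $f\in L^p$ and $b=0$, the same holds for all but countably many $\lambda$.
\end{cor}
\bigskip

Two situations are elementary. If $\rho_0$ is constant, we apply Lemma \ref{schauder} to the constant law. If $b=0$ and $f=\nabla\varphi$, we take $u=0$ and $\rho=g\circ\sigma$, where $g$ is the decreasing rearrangement of $\rho_0$ and $\sigma$ is given by Theorem \ref{ranking} for $\varphi$. Then \eqref{constraint} holds and $\rho f$ is a gradient. We exclude these two situations in Sections 2 and 3.

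The proof relies on three lemmas. The first one removes the regions where the fluid is at rest.

\begin{lemma}\label{nostagnation}
Let $m>0$. In case (a), every positive regular law of mean $m$ is a uniform limit of nonstagnant regular laws of mean $m$. For arbitrary $f$ and $b=0$, the same is true if $m$ is outside an at most countable set $\cE_M$, which depends only on $\Omega$, $f$ and $M$.
\end{lemma}

\begin{proof}[Proof in case (a)]
By Lemma \ref{density}, it is enough to show that a positive law $R_{m,a}$ with $a$ finitely supported is nonstagnant. Let $u\in\Sol(R_{m,a})$ and $Z=Z(u)$. The density equals a constant $c>0$ outside a compact subset of $P(u)$, and so in an open neighborhood $U$ of $Z$. There the vorticity $\omega=\Delta\psi$ satisfies
\begin{equation}\label{vorticity}
-\Delta\omega+c\,\nabla^\perp\psi\cdot\nabla\omega=c\curl f.
\end{equation}
If $\curl f\in L^2_{loc}$, then $\omega\in W^{2,2}_{loc}(U)$. The gradient of a Sobolev function vanishes a.e. on each of its level sets, so $\omega$, $\nabla\omega$ and $\Delta\omega$ vanish a.e. on $Z$. Thus $\curl f=0$ a.e. on $Z$, and $|Z|=0$ if $\curl f\neq0$ a.e.

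If $f$ is analytic, then $\psi$ is analytic in $U$, by \eqref{vorticity} and Theorem \ref{stokes}. The interior of $Z$ is then relatively closed in $\Omega$, and it is nonempty if $|Z|>0$. In that case $u\equiv0$. So $b=0$ and $mf$ is a gradient, which we have excluded.
\end{proof}

The second statement of the lemma is proved in Section 3. We take $\cE=\bigcup_M\cE_M$, and in the rest of this section we fix $M\geq\|\rho_0\|_{L^\infty}$.

Let $\alpha$ and $\beta$ be the essential infimum and supremum of $\rho_0$, so that $0\leq\alpha<m<\beta$. Let $\Phi(s)=\fint_\Omega(\rho_0-s)_+$. The densities that can be obtained by mixing $\rho_0$ form the set
$$\cC:=\Big\{\rho\in L^\infty(\Omega):\ \fint_\Omega\rho=m,\quad \fint_\Omega(\rho-s)_+\leq\Phi(s)\ \text{ for all $s\in\R$}\Big\}.$$
Its elements take values in $[\alpha,\beta]$. It is convex and closed in $L^2$, hence compact in $H^{-1}$. Since $\rho^2=2\int_0^\infty(\rho-s)_+\,ds$, and the integrals of $(\rho-s)_+$ determine the distribution of $\rho$,
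\begin{equation}\label{pure}
\rho\in\cC\quad\text{and}\quad\fint_\Omega\rho^2\geq\fint_\Omega\rho_0^2\qquad\Longrightarrow\qquad\text{$\rho$ satisfies \eqref{constraint}}.
\end{equation}
Small errors will be absorbed by the contractions $S_\delta\rho:=\delta m+(1-\delta)\rho$.

\begin{lemma}\label{contraction}
For each $\delta\in(0,1)$ there is $\eta=\eta(\delta)>0$ with the following property. If $\fint_\Omega\rho=m$, $\alpha-\eta\leq\rho\leq\beta+\eta$, and $\fint_\Omega(\rho-s)_+\leq\Phi(s)+\eta$ for all $s$, then $S_\delta\rho\in\cC$.
\end{lemma}

\begin{proof}
For small $\eta$, the values of $S_\delta\rho$ lie in a compact interval $I\subset(\alpha,\beta)$ that depends only on $\delta$. If $s\notin I$, then $\fint(S_\delta\rho-s)_+=(m-s)_+\leq\Phi(s)$. If $s\in I$, convexity gives
$$\fint_\Omega(S_\delta\rho-s)_+\leq\Phi(s)+\eta-\delta\big(\Phi(s)-(m-s)_+\big).$$
The function $\Phi(s)-(m-s)_+$ is continuous and positive on $(\alpha,\beta)$. So the right hand side is at most $\Phi(s)$ when $\eta$ is small.
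\end{proof}

The third lemma separates a moving mixture into layers. We have no control on which solution the fixed point theorem selects, so this has to be done for all velocities at once.

\begin{lemma}\label{layers}
Let $Q$ be a regular law with values in $\cC$, let $\delta\in(0,1)$, and suppose that $R=S_\delta Q$ is nonstagnant. Then there are regular laws $R_n$ with values in $\cC$ such that $\|R_n-R\|_*\to0$ and
$$\fint_\Omega R_n(u)^2\geq\fint_\Omega\rho_0^2-(2\beta^2+1)\delta\qquad\text{for all $u\in\Sol(R_n)$}.$$
\end{lemma}

\begin{proof}
Fix $\tau>0$ with $4\tau\leq\eta(\delta)$ and $(4\beta+2\beta^2)\tau<\delta$. Let $I=[\alpha,\beta]$, and let $\nu_0$ be the distribution of $\rho_0$ under the normalized Lebesgue measure. We use the Wasserstein distance $W_1$ between probability measures on $I$. It equals the $L^1$ distance between their quantile functions, and also the largest difference between their integrals of a $1$-Lipschitz function.

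\textit{The composition of the mixture:} We claim that there are probability measures $\kappa(u,r)$ on $I$, continuous in $(u,r)\in\cK\times I$, such that $\kappa(u,r)$ has barycenter $r$ and
\begin{equation}\label{kernel}
W_1\Big(\fint_\Omega\kappa\big(u,Q(u)(x)\big)\,dx,\ \nu_0\Big)<\tau .
\end{equation}
Fix $u_0\in\cK$ and let $\nu$ be the distribution of $Q(u_0)$. Theorem \ref{strassen} gives a Borel family $\kappa_0(r)$, with barycenter $r$, such that $\int\kappa_0\,d\nu=\nu_0$. By Lusin's theorem it is continuous on a compact set of $\nu$-measure as close to $1$ as we wish. We add $\alpha$ and $\beta$ to this set, with the corresponding Dirac masses, and interpolate affinely in the complementary intervals. The new family is continuous in $r$ and still has barycenter $r$. It satisfies \eqref{kernel} at $u_0$, and therefore near $u_0$. Both requirements are convex in $\kappa$, so a partition of unity on $\cK$ proves the claim.

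Extend the quantile function of $\kappa(u,r)$ periodically from $(0,1)$ to $\R$, and mollify it. These quantile functions form a compact subset of $L^1(0,1)$, so we can use the same mollifier for all of them with an $L^1$ error below $\tau$. We obtain a continuous function $\Theta:\cK\times I\times\R/\mathbb{Z}\to I$ with $\int_0^1\Theta(u,r,y)\,dy=r$. For every $u$, the distribution of
$$\Theta_u(x,y):=\Theta\big(u,Q(u)(x),y\big)$$
on $\Omega\times(0,1)$ is within $2\tau$ of $\nu_0$.

\textit{The layers:} The regular laws $\min\{1,l\sum_k2^{-k}|\chi_k(u)h_{j_k}(u)|\}$ increase to $\one_{P(u)}$ as $l\to\infty$. By \eqref{aeperiodic} and Dini's theorem on the compact set $\Sol(R)$, one of them, which we call $\xi$, satisfies $\fint(1-\xi(u))\leq\tau$ for all $u\in\Sol(R)$. Define
$$\Psi_u(x,y):=\big(1-\xi(u)(x)\big)\,Q(u)(x)+\xi(u)(x)\,\Theta_u(x,y),$$
$$Q_n(u)(x):=\Psi_u\big(x,n\psi(x)\big).$$
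Since $\xi(u)$ vanishes outside $P(u)$, each $Q_n$ is a regular law. For every continuous $G:\overline\Omega\times I\to\R$ we have
\begin{equation}\label{averaging}
\fint_\Omega G\big(x,Q_n(u)(x)\big)\,dx\longrightarrow\fint_\Omega\int_0^1G\big(x,\Psi_u(x,y)\big)\,dy\,dx,
\end{equation}
uniformly in $u\in\cK$. It is enough to check this along a sequence $u_n\to u$, and then we may replace $\Psi_{u_n}$ by $\Psi_u$. On $Z(u)$ the function $\Psi_u$ does not depend on $y$. On $\Omega\setminus Z(u)$ we approximate by trigonometric polynomials in $y$, and it remains to see that
$$\int_\Omega \zeta(x)\,e^{2\pi i l n\psi_n(x)}\,dx\longrightarrow0\qquad\text{for $l\neq0$ and $\zeta\in C^1_c(\Omega\setminus Z(u))$}.$$
This follows from one integration by parts, because $\psi_n\to\psi$ in $C^2$.

\textit{The constraints:} Since $\int_0^1\Psi_u\,dy=Q(u)$, \eqref{averaging} gives $\|Q_n-Q\|_*\to0$ and $\fint Q_n(u)\to m$ uniformly. Set $\widetilde Q_n=Q_n-\fint Q_n+m$ and $R_n=S_\delta\widetilde Q_n$, so that $\|R_n-R\|_*\to0$. By Jensen's inequality,
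$$\fint_\Omega\int_0^1(\Psi_u-s)_+\leq\fint_\Omega\int_0^1(\Theta_u-s)_+\leq\Phi(s)+2\tau .$$
We use \eqref{averaging} and the Lipschitz dependence on $s$. For large $n$ we get $\fint(\widetilde Q_n(u)-s)_+\leq\Phi(s)+4\tau$ for all $u$ and $s$. By Lemma \ref{contraction}, $R_n$ has values in $\cC$ for large $n$.

Finally, let $u_n\in\Sol(R_n)$. By Lemma \ref{schauder}, each subsequence has a further subsequence that converges to some $u\in\Sol(R)$. Along it,
$$\lim\fint_\Omega\widetilde Q_n(u_n)^2=\fint_\Omega\int_0^1\Psi_u^2\geq\fint_\Omega\int_0^1\Theta_u^2-2\beta^2\tau>\fint_\Omega\rho_0^2-\delta .$$
This limit is at most $\beta^2$, and $\fint R_n(u_n)^2\geq(1-2\delta)\fint\widetilde Q_n(u_n)^2$. The lemma follows after discarding finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal L$ be the closure, for $\|\cdot\|_*$, of the set of regular laws with values in $\cC$. It is a complete metric space of laws with values in $\cC$, and it contains the constant law $m$. For $\varepsilon>0$, let $\mathcal U_\varepsilon$ be the set of $R\in\mathcal L$ such that
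$$\fint_\Omega R(u)^2>\fint_\Omega\rho_0^2-\varepsilon\quad\text{and}\quad|Z(u)|<\varepsilon\qquad\text{for all $u\in\Sol(R)$}.$$
The $L^2$ norm is weakly lower semicontinuous, and $|Z(u)|$ is upper semicontinuous on $\cK$. Hence the complement of $\mathcal U_\varepsilon$ is closed, by Lemma \ref{schauder}.

We show that $\mathcal U_\varepsilon$ is dense. Let $R^0$ be a regular law with values in $\cC$, and take $\delta\in(0,1)$ with $(2\beta^2+1)\delta<\varepsilon$. The law $S_\delta S_\delta R^0$ is positive. By Lemma \ref{nostagnation}, there is a regular law $R^1$ of mean $m$, with $|R^1-R^0|\leq\min\{\delta,\eta(\delta)\}$, such that $R=S_\delta S_\delta R^1$ is nonstagnant. By Lemma \ref{contraction}, $Q=S_\delta R^1$ has values in $\cC$. Let $R_n$ be the laws of Lemma \ref{layers}. Their solutions accumulate only on $\Sol(R)$, where $|Z(u)|=0$. So $R_n\in\mathcal U_\varepsilon$ for large $n$. Since $R_n\to R$ and $\|R-R^0\|_*\leq C\delta$, the set $\mathcal U_\varepsilon$ is dense.

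By Baire's theorem, $\bigcap_l\mathcal U_{1/l}$ is dense in $\mathcal L$. Every $R$ in this intersection has a solution $u$. It satisfies $|Z(u)|=0$, and $\rho=R(u)$ satisfies \eqref{constraint} because of \eqref{pure}. Letting $R$ tend to the constant law, we find solutions whose densities converge to $m$ in $H^{-1}$. None of these densities equals $m$, so there are infinitely many of them.
\end{proof}

\begin{ex}\label{example}
Let $u_0\neq0$ be a smooth divergence free field with compact support in $\Omega$, and let
$$f=u_0\cdot\nabla u_0-\frac1m\Delta u_0-e_2,\qquad b=0.$$
Then $(m,u_0)$ solves \eqref{pde}. Outside the support of $u_0$ the fluid is at rest and the force is gravity. So the argument given for case (a) of Lemma \ref{nostagnation} fails for smooth forces, already for the constant law. We have to set the stagnant region in motion by moving mass elsewhere.
\end{ex}

\section{Arbitrary Forces}

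Here we prove the second statement of Lemma \ref{nostagnation}. Thus $b=0$, and $f\in L^p$ is not a gradient. Let $X=V\cap C^1(\overline\Omega)$, with the $C^1$ norm. We will show that the set
$$\Sigma:=\big\{s=(u,m,a)\in\cK\times(0,\infty)\times\ell^1:\ u\in\Sol(R_{m,a}),\ |Z(u)|>0\big\}$$
is small, by studying its tangent directions.

Fix $s=(u,m,a)\in\Sigma$. We drop $u$ from the notation $Z$, $P$, $\cG$, $h_j$, $h_j'$, and we write
$$\rho=R_{m,a}(u),\qquad F=f-u\cdot\nabla u,\qquad\theta=\sum_ka_k\chi_k(u)h'_{j_k}.$$
Then $-\Delta u+\nabla\Pi=\rho F$, $\theta\in\cG$ and $\nabla\rho=\theta\nabla\psi$. Also $u\not\equiv0$, since otherwise $mf$ would be a gradient.

There may be bands in which a change of density only changes the pressure. We say that a band is \textbf{passive} if $\gamma F$ is a gradient for each of its band functions $\gamma$. Let $P_0$ be the union of the passive bands, and let $P_1=P\setminus P_0$. Both are unions of closed streamlines. By Remark \ref{partition} and dominated convergence,
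\begin{equation}\label{passive}
\int_{P_0}\gamma F\cdot v=0\qquad\text{for all $\gamma\in\cG$ and $v\in V$}.
\end{equation}
Since $\int_P\rho F\cdot u=\int_\Omega|\nabla u|^2>0$, the set $P_1$ is not empty.

Choose a point $x_0\in Z$ at which $Z$ has Lebesgue density one. For $w\in X$, let $\widehat\phi$ be its stream function and let $\phi=\widehat\phi-\widehat\phi(x_0)$. Define
$$\cN w:=u\cdot\nabla w+w\cdot\nabla u,\qquad Lw:=-\Delta w+\rho\,\cN w-\theta\phi F.$$
Let $W$ be the closed subspace of $X\times\cG$ of the pairs $(w,\gamma)$ such that:
\begin{itemize}
\item[(W1)] $Lw-\gamma F$ is a gradient;
\item[(W2)] $w=0$ a.e. on $Z$;
\item[(W3)] $h_j'\phi F-h_j\cN w$ is a gradient whenever $u\in\cK_j$ and $h_j$ is a band function of a passive band.
\end{itemize}
In (W3), $h_j'$ is a band function of the same band, so $h_j'F$ is a gradient. By Theorem \ref{stokes}, the elements of $W$ satisfy
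\begin{equation}\label{compact}
\|w\|_{W^{2,p}}\leq C\big(\|w\|_{C^1}+\|\gamma\|_{L^\infty}\big).
\end{equation}

\begin{lemma}\label{uc}
Let $(w,\gamma)\in W$. If $\gamma=0$ in a connected open set $O\subset\Omega$ that contains $x_0$, then $w=0$ in $O$.
\end{lemma}

\begin{proof}
In $O$ we have $Lw+\nabla q=0$, with $q\in W^{1,p}$. Let $\omega=\Delta\phi$. Then
$$\Delta w=\nabla^\perp\omega,\qquad\cN w=\nabla(u\cdot w)+\omega u^\perp+(\curl u)w^\perp .$$
Let $\widetilde q=q+\rho\,u\cdot w$, and fix the constant in $q$ so that $\widetilde q(x_0)=0$. Identifying vectors with complex numbers, the equation becomes
$$2\partial_{\bar z}(\widetilde q-i\omega)=\theta\phi F+(u\cdot w)\nabla\rho-\rho\,\omega u^\perp-\rho(\curl u)w^\perp .$$
We also have $\partial_{\bar z}\phi=\overline{\partial_z\phi}$, $\partial_{\bar z}\partial_z\phi=\omega/4$ and $|w|=2|\partial_z\phi|$. Therefore the $W^{1,p}$ function $Y=(\phi,\ \partial_z\phi,\ \widetilde q-i\omega)$ satisfies
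$$|\partial_{\bar z}Y|\leq C(1+|F|)\,|Y|\qquad\text{in $O$}.$$

By (W2), the continuous functions $w$ and $\omega$ vanish a.e. on $Z$. Hence $\operatorname{Im}Y=0$ a.e. on $Z$, and $Y(x_0)=0$. If $Y$ is not identically zero in $O$, Theorem \ref{carleman} gives
$$Y(z)=c\,(z-x_0)^n+o(|z-x_0|^n),\qquad c\in\mathbb{C}^3\setminus\{0\},\quad n\geq1.$$
Then $\operatorname{Im}Y\neq0$ in a small open sector with vertex $x_0$. This is impossible, because $Z$ has density one at $x_0$.
\end{proof}

The next lemma says that, at the linear level, some change of density does disturb the stagnant region.

\begin{lemma}\label{index}
The projection $\pi:W\to\cG$, $\pi(w,\gamma)=\gamma$, is injective, has closed range, and is not onto.
\end{lemma}

\begin{proof}
Injectivity is Lemma \ref{uc} with $O=\Omega$. By \eqref{compact}, the map $(w,\gamma)\mapsto w$ is compact from $W$ to $X$. So $\pi$ is bounded below and its range is closed. Suppose that $\pi$ is onto. We will find a passive band that meets $P_1$, which is a contradiction.

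\textit{An energy inequality:} Let $(w,\gamma)\in W$. The field $\phi w=\nabla^\perp(\phi^2/2)$ belongs to $V$, so \eqref{passive} gives $\int_{P_0}\theta\phi F\cdot w=0$. For the same reason, testing (W3) with $w$ gives $\int h_j\,\cN w\cdot w=0$. By approximation this holds with any band function of a passive band in place of $h_j$. Then Remark \ref{partition} gives $\int_{P_0}\rho\,\cN w\cdot w=0$. Testing (W1) with $w$, and using (W2) and \eqref{aeperiodic}, we obtain
$$\int_\Omega|\nabla w|^2=\int_{P_1}(\theta\phi F-\rho\,\cN w)\cdot w+\int_\Omega\gamma F\cdot w .$$
Both $\|\theta\phi F-\rho\,\cN w\|_{L^2}$ and $\|w\|_{L^4}$ are bounded by $C\|\nabla w\|_{L^2}$. By H\"older's inequality there is $\varepsilon>0$, independent of $(w,\gamma)$, such that
\begin{equation}\label{energy}
|P_1\cap\{w\neq0\}|\leq\varepsilon\qquad\Longrightarrow\qquad\int_\Omega|\nabla w|^2\leq2\int_\Omega\gamma F\cdot w .
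\end{equation}

\textit{Choice of the band:} For $x\in P$, let $\Gamma_x$ be the streamline through $x$. This regular Jordan curve divides $\Omega$ into two connected open sets. Let $D_x$ be the one that does not contain $x_0$. If $y\in P\cap D_x$, then $\Gamma_y$ misses the connected set $\Omega\setminus D_x$. So $D_y\subset D_x$, and in particular $x\notin D_y$. Thus the relation $y\in D_x$, which is open in $P\times P$, is transitive and asymmetric. For $S=P_1\cap D_x$, Fubini's theorem gives
$$\int_S|P_1\cap D_y|\,dy=\big|\{(y,z)\in S\times S:z\in D_y\}\big|\leq\tfrac12|S|^2 .$$
If $|S|>0$, we can therefore find $y\in P_1$ with $|P_1\cap D_y|\leq|S|/2$. Starting from any point of $P_1$ and repeating this step, we reach $x\in P_1$ with $|P_1\cap D_x|\leq\varepsilon/2$. Let $A$ be a band around $\Gamma_x$ with $|A|\leq\varepsilon/2$. For $y\in A$ we have $D_y\subset A\cup D_x$, and so $|P_1\cap D_y|\leq\varepsilon$.

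\textit{The band is passive:} First let $\gamma$ be a band function of $A$ supported in a compact subannulus $A'=A\cap\{t\leq\psi\leq t+\delta\}$. By assumption there is $w$ with $(w,\gamma)\in W$. One of the two boundary curves of $A'$, say $\Gamma_y$, satisfies $A'\subset\overline{D_y}$. By Lemma \ref{uc}, $w=0$ in $\Omega\setminus D_y$. Hence \eqref{energy} applies, and $w$ vanishes on $\Gamma_y$. Integrating along the gradient lines of $\psi$ we get $\|w\|_{L^2(A')}\leq C_A\delta\|\nabla w\|_{L^2}$. It follows that $\|\nabla w\|_{L^2}\leq2C_A\delta\|\gamma F\|_{L^2}$. Going back to (W1), for every $v\in V$,
\begin{equation}\label{thin}
\Big|\int_\Omega\gamma F\cdot v\Big|=|\langle Lw,v\rangle|\leq C\delta\,\|\gamma F\|_{L^2}\|\nabla v\|_{L^2},
\end{equation}
with $C$ independent of $t$, $\delta$ and $\gamma$.

Now let $\gamma$ be any band function of $A$, and let $\delta$ be small. A partition of unity in the variable $\psi$ splits $\gamma$ into at most $C/\delta$ pieces $\gamma^i$ of the previous type, with $\sum_i\|\gamma^iF\|_{L^2}^2\leq\|\gamma F\|^2_{L^2}$. By \eqref{thin} and the Cauchy--Schwarz inequality,
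$$\Big|\int_\Omega\gamma F\cdot v\Big|\leq C\delta^{1/2}\|\gamma F\|_{L^2}\|\nabla v\|_{L^2}.$$
Letting $\delta\to0$, we see that $\gamma F$ is a gradient. So $A$ is passive, although it contains $x\in P_1$.
\end{proof}

To pass from the linear problem to $\Sigma$, we need a topology in which the stagnant set and the passive bands are stable. For $s'=(u',m',a')\in\Sigma$, put $e_j(s')=1$ if $h_j(u')(f-u'\cdot\nabla u')$ is a gradient, and $e_j(s')=0$ otherwise. Let $\|\cdot\|$ be the norm of $X\times\R\times\ell^1$, and define
$$d_\Sigma(s',s''):=\|s'-s''\|+\|\one_{Z(u')}-\one_{Z(u'')}\|_{L^1}+\sum_j2^{-j}|e_j(s')-e_j(s'')|.$$
The metric space $(\Sigma,d_\Sigma)$ is separable, because it embeds in a product of separable metric spaces.

\begin{lemma}\label{local}
For each $s\in\Sigma$ there are a subspace $E\subset\ell^1$ of finite dimension $d\geq1$, a bounded linear map $\Lambda:X\times\R\times\ell^1\to\R^d$, a $d_\Sigma$-neighborhood $U$ of $s$, and a constant $C$ such that
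\begin{equation}\label{graph}
\|s'-s''\|\leq C\big(|\Lambda(s'-s'')|+\dist(a'-a'',E)\big)\qquad\text{for all $s',s''\in U$}.
\end{equation}
\end{lemma}

\begin{proof}
By the normalization of the $\chi_k$, formula \eqref{coordinates} defines a $C^1$ map from $X\times\R\times\ell^1$ to $L^\infty(\Omega)$. Its derivative at $s$ in the direction $(w,\dot m,\dot a)$ is
\begin{equation}\label{derivative}
\theta\phi+Kw+J(\dot m,\dot a),
\end{equation}
where
\begin{align*}
J(\dot m,\dot a)&=\dot m+\sum_k\dot a_k\chi_k(u)\Big(h_{j_k}-\fint_\Omega h_{j_k}\Big),\\
Kw&=\widehat\phi(x_0)\,\theta-\fint_\Omega\theta\widehat\phi+\sum_ka_k\big(D\chi_k(u)w\big)\Big(h_{j_k}-\fint_\Omega h_{j_k}\Big).
\end{align*}
Only the indices with $u\in\cK_{j_k}$ contribute, so $J$ and $K$ are bounded operators with values in $\cG$. The range of $J$ contains the constants and every $h_j$ with $u\in\cK_j$. Hence it is dense in $\cG$.

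\textit{Counting the tangent directions:} The operator $\widetilde\pi(w,\gamma)=\gamma-Kw$, from $W$ to $\cG$, is a compact perturbation of $\pi$. By Lemma \ref{index} and Theorem \ref{fredholm}, its kernel has finite dimension $l$, and its range is closed with codimension at least $l+1$. Since $J$ has dense range, there is a subspace $E$, of finite dimension $d\geq1$, such that the image of $J(\R\times E)$ in $\cG/\widetilde\pi(W)$ has dimension at least $l+1$. Consider
$$T:=\big\{(w,\dot m,\dot a)\in X\times\R\times E:\ \big(w,\,Kw+J(\dot m,\dot a)\big)\in W\big\}.$$
The projection of $T$ to $\R\times E$ has a kernel of dimension $l$. Its image is mapped by $J$ into $\widetilde\pi(W)$, so it has dimension at most $(d+1)-(l+1)$. Therefore $\dim T\leq d$. We choose a bounded linear map $\Lambda$, with values in $\R^d$, that is injective on $T$.

\textit{The estimate:} Suppose that \eqref{graph} fails for every $U$ and $C$. Then there are $s_n'\neq s_n''$, both converging to $s$ for $d_\Sigma$, such that the unit vectors
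$$(w_n,\dot m_n,\dot a_n):=\frac{s_n'-s_n''}{\|s_n'-s_n''\|}$$
satisfy $\Lambda(w_n,\dot m_n,\dot a_n)\to0$ and $\dist(\dot a_n,E)\to0$. The map $s'\mapsto R_{m',a'}(u')(f-u'\cdot\nabla u')$ is $C^1$ with values in $L^p$. Subtracting the equations for $u_n'$ and $u_n''$ and using Theorem \ref{stokes}, we see that $w_n$ is bounded in $W^{2,p}$. So a subsequence of the unit vectors converges in norm to a unit vector $(w,\dot m,\dot a)\in\ker\Lambda$, with $\dot a\in E$.

We check that this vector is in $T$. The limit of the subtracted equations is (W1), with $\gamma=Kw+J(\dot m,\dot a)$, by \eqref{derivative}. The field $w_n$ vanishes on $Z(u_n')\cap Z(u_n'')$, and the indicator function of this set converges to $\one_Z$ in $L^1$. This gives (W2). If $j$ is as in (W3), then $e_j(s)=1$, and so $e_j(s_n')=e_j(s_n'')=1$ for large $n$. The difference quotients of $h_j(u')(f-u'\cdot\nabla u')$ are then gradients, and so is their limit $h_j'\widehat\phi F-h_j\cN w$. Subtracting the gradient $\widehat\phi(x_0)h_j'F$, we get (W3).

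We have found a nonzero element of $T\cap\ker\Lambda$, which contradicts the choice of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nostagnation} for arbitrary forces]
By separability, $\Sigma$ is covered by countably many neighborhoods $U_i$ from Lemma \ref{local}. Inequality \eqref{graph} extends to the closure $\overline{U_i}$ of $U_i$ in the norm $\|\cdot\|$. Since $\cK$ is compact, the sets
$$B_i(m):=\{a\in\ell^1:\ (u,m,a)\in\overline{U_i}\text{ for some $u$}\}$$
are closed. Let $\cE_M$ be the set of $m>0$ for which some $B_i(m)$ has nonempty interior.

Suppose that $\cE_M$ is uncountable. As $\ell^1$ has a countable base, there are an index $i$ and an open ball that is contained in $B_i(m)$ for uncountably many $m$. Let $E$, $d$ and $\Lambda$ be those of $U_i$. Let $a_0$ be the center of the ball, and let $H$ be a small closed $d$-dimensional ball around $a_0$ in $a_0+E$. For each of these values of $m$, consider the compact set
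$$\Sigma_m:=\{(u,m',a)\in\overline{U_i}:\ m'=m,\ a\in H\}.$$
By \eqref{graph}, $\Lambda$ is injective on the union of the $\Sigma_m$, with a Lipschitz inverse. So the compact sets $\Lambda(\Sigma_m)\subset\R^d$ are pairwise disjoint. Each of them is mapped onto $H$ by a Lipschitz map, and therefore has positive Lebesgue measure. There cannot be uncountably many such sets. Hence $\cE_M$ is at most countable.

If $m\notin\cE_M$, the complement of $\bigcup_iB_i(m)$ is dense in $\ell^1$, by Baire's theorem. For $a$ in this complement, the law $R_{m,a}$ is nonstagnant. We conclude with Lemma \ref{density}.
\end{proof}

\section{Variable Viscosity}

When the viscosity depends on the density, thin layers change the effective viscosity, and Lemma \ref{schauder} is no longer available. We can still solve the problem if the force does not depend on the density. In this case we can even prescribe the order of the layers. We write $Du$ for the symmetric part of $\nabla u$.

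\begin{thm}\label{variable}
Let $\mu:[0,\infty)\to(0,\infty)$ be continuous, let $h\in H^{-1}(\Omega;\R^2)$, and let $g:[0,|\Omega|]\to[0,\infty)$ be a bounded Borel function with the same distribution as $\rho_0$. There are $\rho$ satisfying \eqref{constraint} and $u=\nabla^\perp\psi\in H^1(\Omega)$, with $u=b$ on $\partial\Omega$, such that
$$\dv\big(\rho\,u\otimes u-2\mu(\rho)Du\big)+\nabla\Pi=h,\qquad\dv(\rho u)=0$$
in the sense of distributions, and
$$\rho(x)=g\big(|\psi\geq\psi(x)|\big)\qquad\text{for a.e. $x$ with $u(x)\neq0$}.$$
\end{thm}

\begin{proof}
For each $u\in B+V$, choose a map $\sigma_u$ as in Theorem \ref{ranking} for the stream function of $u$, and set $\rho_u=g\circ\sigma_u$. Then $\rho_u$ satisfies \eqref{constraint}. Since $\rho_u\nabla\psi$ is a gradient, $\dv(\rho_uu)=0$. We have to solve $\mathcal Av=h$ in $V^*$, where $u=B+v$ and
$$\langle\mathcal Av,\zeta\rangle:=\int_\Omega2\mu(\rho_u)Du:D\zeta-\rho_u\,u\otimes u:\nabla\zeta .$$
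This operator is bounded. For $\zeta=v$ the second term reduces to $-\int\rho_u(u\cdot\nabla v)\cdot B$. So by Korn's inequality $\mathcal A$ is coercive if $\|B\|_{L^4}$ is small.

Let $v_n\rightharpoonup v$ in $V$, with $\limsup\langle\mathcal Av_n,v_n-v\rangle\leq0$. Then $u_n\to u$ in $L^4$, and $\delta_n=\|\psi_n-\psi\|_{L^\infty}\to0$. We compare the superlevel sets from both sides, as in \cite{ct}:
$$|\psi>\psi(x)+2\delta_n|\leq\sigma_{u_n}(x)\leq|\psi\geq\psi(x)-2\delta_n|.$$
Hence $\sigma_{u_n}\to\sigma_u$ a.e. outside the union $N$ of the level sets of $\psi$ with positive area. All these maps preserve the measure, so we may approximate $g$ in $L^1$ by continuous functions and deduce that $\rho_{u_n}\to\rho_u$ in $L^1(\Omega\setminus N)$. On $N$ we have $u=0$ and $Du=0$ a.e. Therefore
$$\rho_{u_n}u_n\otimes u_n\to\rho_u\,u\otimes u\quad\text{and}\quad\mu(\rho_{u_n})Du\to\mu(\rho_u)Du\qquad\text{in $L^2(\Omega)$}.$$
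The assumption on $v_n$ now gives $\int\mu(\rho_{u_n})|D(v_n-v)|^2\to0$. So $v_n\to v$ in $V$ and $\mathcal Av_n\to\mathcal Av$ in $V^*$. By Theorem \ref{brezis}, $\mathcal A$ is onto.
\end{proof}

\begin{rmk}
Our arguments do not cover a variable viscosity together with a force $\rho f$. They also give no regularity for the interfaces between the fluids.
\end{rmk}

\appendix
\section{Appendix}

We state here the known results used above. The first two are about elliptic equations.

\begin{thm}[{\cite[Section IV.6]{galdi}, \cite{morrey}}]\label{stokes}
Let $2\leq q<\infty$. If $v\in B+V$ solves $-\Delta v+\nabla\Pi=G$ with $G\in L^q(\Omega)$, then
$$\|v\|_{W^{2,q}}+\|\nabla\Pi\|_{L^q}\leq C\big(\|G\|_{L^q}+\|B\|_{W^{2,q}}\big).$$
If $c$ is a constant, $G$ is real analytic, and $\psi\in W^{3,p}_{loc}$, $p>2$, solves $\Delta^2\psi=c\nabla^\perp\psi\cdot\nabla\Delta\psi+G$ in a planar open set, then $\psi$ is real analytic there.
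\end{thm}

\begin{thm}[Carleman similarity principle, see Section 2 of \cite{fhs}]\label{carleman}
Let $O\subset\mathbb{C}$ be open and connected. Let $Y\in W^{1,p}_{loc}(O;\mathbb{C}^N)$ satisfy $|\partial_{\bar z}Y|\leq k|Y|$, with $k\in L^p_{loc}(O)$ and $p>2$. Near each point, $Y$ is the product of a continuous invertible matrix and a holomorphic vector. Consequently, either $Y\equiv0$, or at each $z_0\in O$ we have $Y(z)=c(z-z_0)^n+o(|z-z_0|^n)$ for some $c\neq0$ and some integer $n\geq0$.
\end{thm}

The next two concern distribution functions.

\begin{thm}[Ryff \cite{ryff}]\label{ranking}
For each bounded measurable function $\varphi$ on $\Omega$, there is a measure preserving map $\sigma:\Omega\to[0,|\Omega|]$ such that
$$|\varphi>\varphi(x)|\leq\sigma(x)\leq|\varphi\geq\varphi(x)|\qquad\text{for a.e. $x$}.$$
\end{thm}

If $\varphi\in H^1(\Omega)$, the two bounds agree a.e. on $\{\nabla\varphi\neq0\}$. So for a bounded Borel function $g$, the field $(g\circ\sigma)\nabla\varphi$ is the gradient of $x\mapsto\int_0^{\varphi(x)}g(|\varphi\geq t|)\,dt$.

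\begin{thm}[Strassen \cite{strassen}]\label{strassen}
Let $\nu$ and $\nu_0$ be probability measures on a compact interval $I$, with the same barycenter and with $\int(r-s)_+\,d\nu(r)\leq\int(r-s)_+\,d\nu_0(r)$ for all $s$. There is a Borel family $\kappa(r)$, $r\in I$, of probability measures on $I$ such that $\kappa(r)$ has barycenter $r$ and $\int\kappa(r)\,d\nu(r)=\nu_0$.
\end{thm}

The last two come from functional analysis.

\begin{thm}[{\cite[Theorem IV.5.26]{kato}}]\label{fredholm}
Let $\pi$ be a bounded operator between Banach spaces, with finite dimensional kernel and closed range. Every compact perturbation of $\pi$ has these two properties and the same index as $\pi$. The index is the dimension of the kernel minus the codimension of the range, and may be $-\infty$.
\end{thm}

\begin{thm}[Brezis \cite{brezis}]\label{brezis}
Let $V$ be a separable reflexive Banach space. Let $\mathcal A:V\to V^*$ be bounded on bounded sets, with $\langle\mathcal Av,v\rangle/\|v\|\to\infty$ as $\|v\|\to\infty$. Suppose that $v_n\rightharpoonup v$ and $\limsup\langle\mathcal Av_n,v_n-v\rangle\leq0$ imply $\mathcal Av_n\rightharpoonup\mathcal Av$ and $\langle\mathcal Av_n,v_n\rangle\to\langle\mathcal Av,v\rangle$. Then $\mathcal A$ is onto.
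\end{thm}

\end{document}
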